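# Ergodicity of Lorentz tubes by stretching the boundary of an invariant set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Lenci–Troubetzkoy theorem on Lorentz tubes with infinite horizon, under weaker hypotheses. It uses neither a local ergodic theorem nor Pesin theory. A set saturated by stable and unstable manifolds has locally finite perimeter, with a subexponential bound. The dynamics stretches its boundary exponentially, so if the set is invariant it has no boundary. This one argument gives recurrence, ergodicity and the K-property.

## 1. Introduction

A *Lorentz tube* is a row of unit squares (*cells*) indexed by $\mathbb Z$. Cell $n$ contains an obstacle pattern $\ell_n$ from a finite list $\Omega$. Adjacent cells communicate through an open segment of their common side. The *table* $Q$ is the open region left free.

We assume (A1)–(A5) of [LT]. Thus $\partial Q$ consists of compact $C^3$ dispersing arcs, finitely many per cell, with curvature $\kappa\ge\kappa_{\min}>0$. The arcs meet only at their endpoints (*vertices*), and at nonzero angles. The patterns in a subset $\Omega_B$ are *blocking*: a trajectory entering such a cell collides before leaving it.

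Let $T$ be the billiard map, $\mu$ its standard invariant measure, and $M_\gamma$ the part of the phase space $M$ over an arc $\gamma$. Let $g_j^+$ and $g_j^-$ be the successive gaps between blocking cells to the right and to the left of cell $0$.

**Theorem 1.** *Suppose that there are arbitrarily long runs of blocking cells in both directions, and that $g_j^\pm\le e^{o(j)}$. Then:*

**(a)** *Almost every point has local stable and unstable manifolds. They form invariant, absolutely continuous laminations. There are uniform constants $C$ and $\lambda<1$ such that $|DT^nu|\le C\lambda^n|u|$ for stable vectors and $|DT^nu|\ge C^{-1}\lambda^{-n}|u|$ for unstable vectors.*

**(b)** *$T$ is Poincaré recurrent.*

**(c)** *$T$ is ergodic.*

**(d)** *The first-return map to each $M_\gamma$ is a K-automorphism.*

In (c) we assume that $Q$ is connected. This is tacit in [LT] and plainly necessary. It is not used in (a), (b) or (d).

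### Previous results

Lenci and Troubetzkoy [LT] proved Theorem 1 when each long run consists of a single pattern and the gaps grow polynomially. They build on finite-horizon results of Lenci [Le], Cristadoro–Lenci–Seri [CLS] and Seri–Lenci–Degli Esposti–Cristadoro [SLDC]. Their proof requires:

- Katok–Strelcyn theory [KS], for (a);
- recurrence of periodic tubes, for (b);
- the local ergodic theorem [Si, SC, LW], with its tail bound reproved in infinite measure, for (c);
- Pesin's decomposition into K-components, for (d).

The proofs known to me all pass through a local ergodic theorem. Chernov and Simányi [CS2] removed one hypothesis of that theorem in the plane, but kept its coverings and tail bound. Canestrari and Lenci [CL] recently proved the K-property of $T$ itself for recurrent gases of bounded horizon. Their criterion takes absolute continuity and the ergodicity of the powers of $T$ as inputs.

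### What is new

None of the four ingredients above is used. The last three are replaced by the perimeter argument of Section 4, which I have not found in the literature. Part (a) is proved directly in Section 3.

The hypotheses are also weaker, since the runs need not be constant and the gaps may grow subexponentially. In particular *every* tube of blocking cells is recurrent, whereas [CLS] treats almost every one. Section 6 derives the companion theorem of [LT] on planar gases.

Besides basic measure theory and ergodic theory, the proof of Theorem 1 uses only the derivative formula (1) for billiards and the Rokhlin–Sinai theorem stated in Section 5.2.

Several ingredients are classical. The use of two laminations is Hopf's, and the construction of stable manifolds follows Sinai. The sum in (5) appears in [Le] and [LT]. Related ideas occur in [LW], where boundaries of ergodic components of piecewise linear maps are iterated, and in [CS1], on the growth of invariant hypersurfaces.

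## 2. Elementary estimates

Sections 2–4 use only the following consequence of the hypotheses.

**(G)** *There are finite unions of closed cells $K_0\subset K_1\subset\cdots$ exhausting $Q$, with $\operatorname{diam}K_m\le e^{o(m)}$, such that every segment in $Q$ that meets $K_m$ lies in $K_{m+1}$.*

In a tube, let $K_m$ extend from the $m$-th blocking cell on the left to the $m$-th on the right. Write $M^m$ for the part of $M$ over $K_m$, so that $T^{\pm1}M^m\subset M^{m+1}$.

We put an artificial vertex on each smooth closed arc. Then each $M_\gamma$ is an open rectangle, with coordinates $r$ (arc length) and $\varphi\in(-\pi/2,\pi/2)$ (angle with the normal). We use the Euclidean metric in these coordinates. The measure is $d\mu=\cos\varphi\,dr\,d\varphi$. Time reversal $\iota(r,\varphi)=(r,-\varphi)$ preserves $\mu$ and conjugates $T$ to $T^{-1}$.

Let $\tau(x)$ be the length of the flight from $x$. Let $S$ be the set of points whose flight ends tangentially or at a vertex. Let $O_n$ be the open set of points whose first $n$ flights do neither. On $O_n$ the map $T^n$ is an orientation-preserving $C^2$ diffeomorphism onto its image. With the subscript $1$ denoting values at $Tx$, the derivative of $T$ is given by [CM, Ch. 2]

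$$
-\cos\varphi_1\,dr_1=\cos\varphi\,dr+\tau(\kappa\,dr+d\varphi),\qquad
d\varphi_1=\kappa_1\,dr_1-(\kappa\,dr+d\varphi).\tag{1}
$$

Put $d(x)=\operatorname{dist}(x,S\cup\partial M)$, measured within the rectangle of $x$. The letters $c,C$ denote positive constants.

**Lemma 1.** *We have $\tau(x)\ge c\operatorname{dist}(x,\partial M)$. There are $N$ and $\delta>0$ such that any $N$ consecutive flights have total length at least $\delta$.*

*Proof.* There are finitely many local pictures. So for small $\delta$, a string of flights of total length less than $\delta$ stays in a small sector of $Q$. This sector is bounded by two half-arcs leaving a point $z$ at an angle $\alpha>0$. If $\alpha\ge\pi$, the complement of the sector is convex near $z$, and there are no such flights.

If $\alpha<\pi$, each flight joins the two sides, so its length is at least $c$ times the distance of its ends from the vertex $z$. This proves the first claim. A flight cannot be nearly tangent to both sides, so $\cos\varphi\ge c$ at one of its ends. Each reflection adds $2\cos\varphi$ times the normal to the velocity, and the normals have component at least $c$ along the bisector. Since the speed is $1$, the number of reflections is bounded. ∎

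Call a vector $u=(dr,d\varphi)$ *increasing* if $dr\,d\varphi\ge0$, *decreasing* if $dr\,d\varphi\le0$, and *steep* if $|d\varphi|\ge\kappa_{\min}|dr|$. We use the same words for $C^1$ curves with such tangents. A steep curve is a graph over a $\varphi$-interval. Its length is comparable to its *height*, the length of that interval.

Put $\|u\|=\kappa|dr|+|d\varphi|$ and $[u]=\cos\varphi\,|dr|$. If $u$ is increasing, there is no cancellation in (1). Hence $DTu$ is increasing and

$$[DTu]=[u]+\tau\|u\|,\qquad |d\varphi_1|=\kappa_1|dr_1|+\|u\|.$$

So $DTu$ is steep, with slope at most $C+1/\tau$, and both $[u]$ and $\|u\|$ grow by a factor of at least $1+\kappa_{\min}\tau$. By Lemma 1 there is $\lambda<1$ such that, for increasing $u$ at $x\in O_n$ and $n\ge1$,

$$|DT^nu|\ge c\lambda^{-n}|u|,\qquad [DT^nu]\ge c\lambda^{-n}\tau(x)|u|.\tag{2}$$

By time reversal, if $DT^nu$ is decreasing and nonzero, then $u,\dots,DT^{n-1}u$ are decreasing, and

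$$|DT^nu|\le C\lambda^n|u|,\qquad \kappa_{\min}\le|d\varphi/dr|\le C+1/\tau(x).\tag{3}$$

**Lemma 2.** *(i) The set $M\setminus O_n$ is covered by countably many sets $\{G=0\}$, where $G$ is $C^1$ on an open set and $dG(u)\ne0$ for every increasing $u\neq0$.*

*(ii) There are constants $a_m=e^{o(m)}$ such that $\mu\{x\in M^m:d(x)<\delta\}\le a_m\delta$ for all $\delta>0$.*

*Proof.* Let $x$ have position $q$ and velocity $v=(\cos\theta,\sin\theta)$. Its oriented line has coordinates $\theta$ and $p=\langle q,v^\perp\rangle$. With suitable orientations,

$$d\theta=\kappa\,dr+d\varphi,\qquad dp=\cos\varphi\,dr-\langle q,v\rangle\,d\theta.$$

Thus $d\mu=|dp\wedge d\theta|$.

A *contact point* of a line is a vertex on it, or a point where it is tangent to an arc. The lines with a contact point on a given arc form boundedly many graphs $p=H(\theta)=\langle z(\theta),v^\perp\rangle$. The contact point $z(\theta)$ is fixed or moves parallel to $v$, so

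$$H'(\theta)=-\langle z(\theta),v\rangle.\tag{4}$$

(i) At a point of $S$, one of the functions $G=p-H(\theta)$ vanishes and has $dG=\cos\varphi\,dr+\tau(\kappa\,dr+d\varphi)$. Both partial derivatives of $G$ are therefore positive nearby. This covers $S$. For $T^{-k}S$ use $G\circ T^k$.

(ii) We may assume $\delta\le1$. Let $R=\operatorname{diam}K_{m+1}$. Fix one of the $O(R^2)$ arcs $\gamma$ in $K_m$, and put the origin on it. On $M_\gamma$ the map $x\mapsto(\theta,p)$ is uniformly Lipschitz and boundedly many-to-one. It sends $S$ into $O(R^2)$ graphs, each of length $O(R)$. So the $\delta$-neighbourhood of $S\cup\partial M$ in $M_\gamma$ has measure $O(R^3\delta)$. Take $a_m=CR^5$. ∎

## 3. Proof of (a)

Write $x_k=T^kx$. Call $x$ *good* if $x\in\bigcap_nO_n$ and $d(x_k)\ge e^{-o(k)}$. For each $\varepsilon>0$,

$$\mu\{x\in M^m:d(x_k)<e^{-\varepsilon k}\}\le a_{m+k}e^{-\varepsilon k},$$

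which is summable in $k$. Hence almost every point is good.

For good $x$ put $\rho(x)=c_0\inf_{k\ge0}\lambda^{-k}d(x_k)>0$, where $c_0$ is a small constant. Lemma 2(ii) and the invariance of $\mu$ give

$$\mu\{x\in M^m:\rho(x)<h\}\le b_mh,\qquad b_m:=c_0^{-1}\sum_{k\ge0}\lambda^ka_{m+k}=e^{o(m)}.\tag{5}$$

A *stable curve* is a $C^1$ curve in $\bigcap_nO_n$ whose forward images are all decreasing. By (3) it is steep and contracts at rate $C\lambda^n$. If one of its points is good, then all are.

**Lemma 3.** *Through a good point $x$ there is a stable curve that is a graph over $J=[\varphi(x)-\rho(x),\varphi(x)+\rho(x)]$. Any other stable curve through $x$ agrees with it wherever both are defined.*

*Proof.* The set $L_n=\{y:|y_k-x_k|\le d(x_k)/2\text{ for }0\le k\le n\}$ is a compact subset of $O_{n+1}$. Consider the level curve of $r\circ T^n$ through $x$ in $O_n$. Its $n$-th image is vertical, so (3) applies. Thus it is steep, and for $k\le n$ the $k$-th image of its part over $J$ has length at most $C\lambda^k\rho(x)\le d(x_k)/2$. That part stays in $L_n$, where a level curve cannot end. It is therefore a graph $r=w_n(\varphi)$ over all of $J$.

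By Arzelà–Ascoli, a subsequence of $(w_n)$ converges uniformly. If unit vectors $u,u'$ at one point have decreasing $n$-th images, then (3) and the invariance of $\mu$ give $\cos\varphi\,|u\wedge u'|\le C\lambda^{2n}$. So for $m\ge n$, the tangents of $w_m$ lie within $O(\lambda^{2n})$ of the line field $\ker d(r\circ T^n)$, which is continuous on $L_n$. Hence the subsequence converges in $C^1$, and its limit is a stable curve.

Suppose another stable curve through $x$ differs from it at some $\varphi\in J$. Join the two curves there by a horizontal segment $I$. If $I\subset O_k$, then $T^kI$ is an increasing curve whose ends are within $C\lambda^k\rho(x)$ of $x_k$. By monotonicity it has length $O(\lambda^k\rho(x))$ and lies within $d(x_k)/2$ of $x_k$, so $I\subset O_{k+1}$. By induction $|T^kI|\to0$, contradicting (2). ∎

The maximal stable curves $W^s(x)$ through good points therefore partition the good set, and $TW^s(x)\subset W^s(Tx)$. We call them *stable leaves*. The *unstable leaves* are $W^u(x)=\iota W^s(\iota x)$. The rates in (a) are (2) and (3). It remains to prove absolute continuity.

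**Lemma 4.** *Sliding along stable leaves from one increasing $C^1$ curve $U$ to another, $U'$, takes sets of zero length to sets of zero length.*

*Proof.* Let $\mathcal R$ be the set of pairs in $U\times U'$ that lie on a common leaf. Fix $(x,x')\in\mathcal R$. We show that

$$|y-x|\asymp|y'-x'|\quad\text{for all }(y,y')\in\mathcal R\text{ close to }(x,x'),\tag{6}$$

with constants depending on $(x,x')$. This suffices. Indeed, for each integer $k$, take the pairs for which (6) holds with constant $k$ up to distance $1/k$, and cut this set into pieces of diameter less than $1/k$. This exhibits $\mathcal R$ as a countable union of graphs of bi-Lipschitz maps.

*Distortion.* By (1), the entries of $-DT$ are nonzero polynomials with positive coefficients in $\tau,\kappa,\kappa_1,\cos\varphi$ and $1/\cos\varphi_1$. Also $\tau\ge cd$ and $\cos\varphi\ge cd$, and $\tau$ is a Lipschitz function of the two ends of the flight. Suppose $|y-z|$ and $|Ty-Tz|$ are at most $\varepsilon\min(d(z),d(Tz))$, with $\varepsilon$ small. Then corresponding entries of $DT(y)$ and $DT(z)$ have ratio $1+O(\varepsilon)$. For products of positive matrices, such bounds simply multiply.

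Let $D_n$ be the norm of $DT^n(x)$. Since $|x_k-x_k'|\le C\lambda^k$ and $x$ is good, $DT^n(x')$ has norm $\asymp D_n$. The first factor of each product has nonzero entries of one sign, so $|DT^nu|\asymp D_n|u|$ for all increasing $u$ at $x$ or $x'$. By (1) and (G), $D_{n+1}/D_n\le e^{o(n)}$.

*Claim.* For large $n$, let $I$ be an increasing arc starting at $x$ or $x'$, with $|I|\le s_n:=\lambda^{n/2}/D_n$. Then $I\subset O_n$ and $|T^nI|\asymp D_n|I|$.

To see this, let $I_0$ be the maximal initial subarc in $O_n$ with $|T^nI_0|\le\lambda^{n/3}$. By (2), $|T^kI_0|\le C\lambda^{n/3}$ for all $k\le n$. On the other hand, $d\ge e^{-o(n)}$ along the first $n$ iterates of the starting point. So the closure of $I_0$ lies in $O_n$, and the entries of $DT^n$ vary on it by a factor of at most $2$. Thus $|T^nI_0|\asymp D_n|I_0|=O(\lambda^{n/2})$. By maximality $I_0=I$, which proves the claim.

Now let $I\subset U$ join $x$ to $y$, and let $I'\subset U'$ join $x'$ to $y'$. Suppose $s=\max(|I|,|I'|)>0$ is small, and take the largest $n$ with $s\le s_n$. By the claim, the longer of $T^nI$ and $T^nI'$ has length at least

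$$cD_ns_{n+1}\ge\lambda^{n/2}e^{-o(n)}.$$

Both curves are steep. Their heights differ by only $O(\lambda^n)$, because corresponding ends lie on $n$-th images of stable leaves. Hence $|T^nI|\asymp|T^nI'|$, and the claim gives $|I|\asymp|I'|$. This is (6). ∎

The lemma extends to all transversals. Indeed, only the stable direction stays decreasing forever, so a transversal becomes increasing, locally, after finitely many steps.

To pass to $\mu$, fix $\gamma$ and a compact interval $J$ with rational ends. Let $\mathcal W\subset C^1(J)$ be the Borel set of graphs over $J$ that lie in stable leaves in $M_\gamma$. The map $(w,\varphi)\mapsto(w(\varphi),\varphi)$ is continuous and injective on $\mathcal W\times J$. Length on the horizontal line at level $\varphi$ pulls back to a measure $m_\varphi$ on $\mathcal W$, and Lemma 4 shows that these measures are all equivalent. By Fubini, $\mu$ on the image is equivalent to $m_{\varphi_0}\times d\varphi$ for any $\varphi_0\in J$. There are countably many pairs $(\gamma,J)$, so we obtain:

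**(AC)** *A $\mu$-null set meets $W^s(x)$ in zero length for almost every $x$.*

The same statements hold for unstable leaves by time reversal. This proves (a).

## 4. The perimeter argument

Call a measurable $f:M\to\{0,1\}$ a *Hopf function* if, after discarding a null set, it is constant on every stable leaf and on every unstable leaf.

**Lemma 5 (finite perimeter).** *The distributional derivatives $\partial_rf$ and $\partial_\varphi f$ of a Hopf function are locally finite measures on $M$, and*

$$\int_{M^m}\cos\varphi\;d|\partial_\varphi f|\le2b_m.\tag{7}$$

*Proof.* Let $Z$ be the discarded null set, and let $\mathbf e$ be $(1,0)$ or $(0,1)$. For almost every $x$, the set $W^u(x)\cap Z$ has zero length, by (AC). Apply Lemma 4 to $W^u(x)$ and the line $x+\mathbb R\mathbf e$. It shows that $W^s(x+h\mathbf e)$ misses $W^u(x)\cap Z$ for almost every $h$. So for almost every $(x,h)$,

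$$W^u(x)\cap W^s(x+h\mathbf e)\neq\emptyset\quad\Longrightarrow\quad f(x)=f(x+h\mathbf e).$$

Let $x$ range over a compact subset of $M$, and let $h>0$ be small. The two leaves are graphs of a nondecreasing and a nonincreasing function $r(\varphi)$. They meet whenever $\rho(\iota x)\ge Kh$ and $\rho(x+h\mathbf e)\ge Kh$, for a suitable $K$:

- For vertical $\mathbf e$, take $K=1$. The graphs cross between the levels $\varphi(x)$ and $\varphi(x)+h$, by the intermediate value theorem.
- For horizontal $\mathbf e$, by (3) and Lemma 1 we can choose $K$ so that stable leaves have $|d\varphi/dr|\le K$ near the compact set. The graphs then cross between the levels $\varphi(x)$ and $\varphi(x)+Kh$.

Take $\psi\in C_c^1(M^m)$ with $|\psi|\le\cos\varphi$, and let $h\to0$ outside a null set. By (5),

$$
\Big|\int f\,\partial_{\mathbf e}\psi\,dr\,d\varphi\Big|
=\lim_{h\to0}\Big|\int\psi(x)\,\frac{f(x+h\mathbf e)-f(x)}h\,dr\,d\varphi\Big|\le2Kb_m .
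$$

The Riesz representation theorem finishes the proof. ∎

**Proposition 6.** *A $T$-invariant Hopf function is almost everywhere constant on each $M_\gamma$.*

*More generally, let $f_j$, $j\in\mathbb Z$, be Hopf functions. Suppose that for each $n\in\mathbb Z$ and each component $U$ of the domain of $T^n$ there is $j$ with $|j|\le|n|$ and $f_0=f_j\circ T^n$ almost everywhere on $U$. Then $f_0$ is almost everywhere constant on each $M_\gamma$.*

*Proof.* Put $f=f_0$. By Lemma 5 we can write $(\partial_\varphi f,-\partial_rf)=t\,\nu$, where $\nu$ is a locally finite positive measure and $t$ is a Borel field of unit vectors. (Think of $\nu$ as length on the boundary of $\{f=1\}$, and of $t$ as its tangent.) Equivalently,

$$\int f\,d\alpha=\int\alpha(t)\,d\nu\tag{8}$$

for every compactly supported $C^1$ one-form $\alpha$. We must show that $\nu=0$.

Let $E$ be the set where $t$ is increasing. Time reversal preserves the hypothesis and exchanges increasing and decreasing vectors. So it suffices to prove $\nu(E)=0$.

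*Step 1: $\nu$-almost every point of $E$ lies in every $O_n$.* By (8), $\int d\psi(t)\,d\nu=0$ for smooth compactly supported $\psi$, hence for all $\psi\in C^1_c$. Take $G$ as in Lemma 2(i), and $g\in C_c^1$ supported in its domain. Put $\psi=\varepsilon g\arctan(G/\varepsilon)$ and let $\varepsilon\to0$. Dominated convergence gives

$$\int_{\{G=0\}}g\;dG(t)\,d\nu=0.$$

Since $g$ is arbitrary, $dG(t)=0$ at $\nu$-almost every point of $\{G=0\}$. But $dG(t)\ne0$ on $E$. Thus $\nu(E\setminus O_n)=0$.

*Step 2: stretching.* Let $U$ be a component of $O_n\cap M^m$, so that $f=f_j\circ T^n$ on $U$ for some $|j|\le n$. For $\alpha$ supported in $T^nU$, a change of variables and (8) give

$$\int f_j\,d\alpha=\int_Uf\,d\big((T^n)^*\alpha\big)=\int_U\alpha(DT^nt)\,d\nu .$$

Taking $\alpha=\psi\,dr$ shows that, on $T^nU$, the measure $\partial_\varphi f_j$ is the image under $T^n$ of $dr(DT^nt)\,\nu$. Since $T^n$ is injective,

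$$\int_U[DT^nt]\,d\nu=\int_{T^nU}\cos\varphi\;d|\partial_\varphi f_j|.$$

The sets $T^nU$ are disjoint and lie in $M^{m+n}$. Sum over $U$, using Step 1 and (2) on the left and (7) on the right:

$$c\lambda^{-n}\int_{E\cap M^m}\tau\,d\nu\;\le\;(2n+1)\cdot2b_{m+n}\;=\;e^{o(n)}.$$

Let $n\to\infty$. Since $\tau>0$, we get $\nu(E\cap M^m)=0$ for every $m$. ∎

## 5. Proof of (b), (d) and (c)

### 5.1. Recurrence

Consider a run of $2l+1$ blocking cells. Let $B_l$ be the set of points over its middle cell that do not return to that cell within $l$ collisions. A flight in the run moves by at most one cell, so $B_l$ depends only on the run. Call the run an *$\varepsilon$-barrier* if $\mu(B_l)<\varepsilon$.

**Barriers imply recurrence.** This step follows [Tr1, LT]. Suppose that for every $\varepsilon$ there are $\varepsilon$-barriers arbitrarily far out on both sides. Let $W\subset M^m$ be a wandering set. For any measurable $B$,

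$$\sum_{n\ge0}\mu(W\cap T^{-n}B)=\sum_{n\ge0}\mu(T^nW\cap B)\le\mu(B).\tag{9}$$

So almost every orbit from $W$ visits each cell finitely often.

Choose an $\varepsilon$-barrier on each side of $K_m$. Almost every orbit from $W$ crosses one of them, and its last collision in the middle cell of that barrier lies in the corresponding $B_l$. By (9), $\mu(W)\le2\varepsilon$. Thus all wandering sets are null, which is equivalent to (b).

**Long constant runs are barriers.** Consider the periodic tube built from one blocking pattern. It satisfies (G). Let $X(x)\in\mathbb Z$ be the cell of $x$. Modulo translations, $T$ induces an invertible map $\bar T$ on the phase space over cell $0$, preserving a finite measure. By Birkhoff's theorem, the drift

$$V(x)=\lim_{n\to+\infty}\frac{X(T^nx)}n=\lim_{n\to-\infty}\frac{X(T^nx)}n$$

exists almost everywhere. The first limit is constant on stable leaves, and the second on unstable leaves. By Proposition 6, $\mathbf 1_{\{V>0\}}$ is constant on each $M_\gamma$. But $\iota$ preserves $M_\gamma$, and $V\circ\iota=-V$. Hence $V=0$ almost everywhere.

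We finish with the range argument of Kesten, Spitzer and Whitman. Let $B_\infty=\bigcap_lB_l$. At the times $k<n$ with $\bar T^kx\in B_\infty$, the orbit is in pairwise distinct cells. Since $V=0$, there are $o(n)$ such times. Dividing by $n$ and integrating gives $\mu(B_\infty)=0$. So $\mu(B_l)\to0$, which proves (b) under the hypothesis of [LT].

**Non-constant runs.** Let $\Lambda$ be the set of sequences in $\Omega_B^{\mathbb Z}$ all of whose finite words occur in $\ell$ arbitrarily far to the right. It is nonempty, compact and shift-invariant, so it carries an invariant probability $\Pi$.

As in [CLS], let $\bar T$ act on pairs $(\ell',x)$, where $\ell'\in\Lambda$ and $x$ lies over cell $0$ of the tube $\ell'$. It applies $T$ and then shifts the tube to bring the particle back to cell $0$. This map is invertible and preserves the finite measure $d\Pi\,d\mu$. The preceding argument now gives $V=0$, and then $\mu(B_l)\to0$, for $\Pi$-almost every $\ell'$. The central words of one such $\ell'$ provide barriers on the right of $\ell$. The left side is the same. This proves (b). ∎

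### 5.2. The K-property

We use the following theorem of Rokhlin and Sinai [Ro, §§12–13].

*Let $F$ be an automorphism of a Lebesgue probability space. For a finite partition $P$, the future tail $\bigcap_n\sigma(F^{-k}P:k\ge n)$ and the past tail $\bigcap_n\sigma(F^{k}P:k\ge n)$ coincide modulo null sets. If these tails are trivial for an increasing sequence of finite partitions generating the $\sigma$-algebra, then $F$ is a K-automorphism.*

Let $F$ be the first-return map to $Y=M_\gamma$. Let $P$ be a finite partition of $Y$ into rectangles, and let $A$ belong to its tail. It suffices to show that $A$ is trivial.

By Borel–Cantelli, almost every $x\in Y$ has $\operatorname{dist}(F^kx,\partial P)\ge k^{-2}$ for large $k$. A point $y\in W^s(x)$ has the same return times as $x$, and $|F^kx-F^ky|\le C\lambda^k$. So $F^kx$ and $F^ky$ eventually lie in the same rectangles. Thus, off a null set, the indicator of any tail set is constant on stable leaves. Using the past tail, it is also constant on unstable leaves. This applies to every $F^{-j}A$.

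By recurrence, almost every orbit either never meets $Y$ or meets it infinitely often in both time directions. On orbits of the first kind put $f_j=0$. On the others, let $\pi^+x$ be the first visit to $Y$ at a time $\ge0$, and $\pi^-x$ the last visit at a time $<0$. Put

$$f_j(x)=\mathbf 1_A(F^j\pi^+x)=\mathbf 1_A(F^{j+1}\pi^-x).$$

The map $\pi^+$ sends stable leaves into stable leaves, and $\pi^-$ sends unstable leaves into unstable leaves. So each $f_j$ is a Hopf function.

Moreover, $f_j\circ T$ equals $f_{j+1}$ on $Y$ and $f_j$ off $Y$. The number of visits to $Y$ between times $0$ and $n$ is constant on each component of the domain of $T^n$. So Proposition 6 applies, and $f_0|_Y=\mathbf 1_A$ is constant. This proves (d). ∎

### 5.3. Ergodicity

Let $A$ be $T$-invariant. By (d), each $M_\gamma$ lies, modulo null sets, in $A$ or in its complement. Colour $\gamma$ black or white accordingly. We show that only one colour occurs.

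A *chord* is a maximal segment in $Q$; it is bounded, by (G). Call an end of a chord *regular* if it is not a contact point. If both ends are regular, their arcs have the same colour, since the nearby flights have positive measure. So we may give any chord with a regular end the colour of that end. Regular ends persist under perturbation. Hence the colour of the chord through $q$ in direction $v$ is locally constant in $(q,v)$ wherever it is defined.

A chord with no regular end lies on a line with two distinct contact points. By (4), such a line is a transversal intersection of two graphs $p=H(\theta)$. So there are only countably many such lines.

Let $Q'$ be the dense set of points of $Q$ on none of them. Since the circle is connected, all chords through a point $q\in Q'$ have one colour, which we assign to $q$. Any $q_0\in Q$ lies on some coloured chord, and the parallel chords show that all points of $Q'$ near $q_0$ have that colour. As $Q$ is connected, $Q'$ has a single colour. Every arc contains a regular end of a chord through $Q'$, so all arcs have this colour. This proves (c) and completes the proof of Theorem 1. ∎

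## 6. Planar gases

Now index the cells by $\mathbb Z^2$, each with four gates, as in [LT]. Parts (a), (c) and (d) used only (G), recurrence and connectedness, so they carry over unchanged.

For recurrence in the plane we use the same outside input as [LT] and [Tr2]: *the periodic planar gas built from one blocking pattern is recurrent.* This is the theorem of Conze [Co] and Schmidt [Sch]. It rests on the central limit theorem; see [DT] for tables with corners.

**Theorem 2** ([LT]). *Assume that the tables are connected and that both blocking and non-blocking patterns exist. The gases satisfying (a)–(d) contain an uncountable set that is dense in $\Omega^{\mathbb Z^2}$. The gases in this set have infinite horizon if every constant horizontal non-blocking run of length $l$ admits a free flight of length $\geq l$.*

*Proof.* We follow the construction of [LT]. Balls and circles refer to the norm $|n_1|+|n_2|$. Fix one blocking and one non-blocking pattern. Prescribe the cells arbitrarily in some ball, and fill each larger circle with one of the two patterns. Use the blocking pattern whenever the radius is a square. This gives (G).

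In the periodic gas, let $B(R,l)$ be the set of points over the ball of radius $R$ that do not return to that ball within $l$ collisions. By recurrence, $\mu(B(R,l))\to0$ as $l\to\infty$. Moving outwards, do the following for $k=1,2,\dots$:

1. Fill circles $R,\dots,R+l$ with the blocking pattern, where $\mu(B(R,l))<1/k$.
2. Fill $k$ consecutive circles between two squares with the non-blocking pattern.
3. Leave the choice free on one further circle of non-square radius.

Fill any remaining circles with the blocking pattern.

Consider an orbit escaping from the ball of radius $R$ in step 1. Its last collision in that ball is on circle $R$, and its next $l$ flights lie in circles $R,\dots,R+l$. That collision therefore belongs to $B(R,l)$. By (9), wandering sets are null, so (a)–(d) hold. Step 2 gives infinite horizon, step 3 gives uncountably many gases, and the arbitrary initial ball gives density. ∎
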